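# Dissipative Hamiltonian DAEs without block structure: a closed-range dichotomy and sharp solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\frac{d}{dt}Ex=AQx+f$ on Hilbert spaces, assuming only that $A$ is dissipative and that $E,Q$ are bounded with $Q^*E\ge0$. We extend the regularity theorem of Mehrmann and Zwart to every system in which $Q$ has closed range or $A$ is bounded, and we show that both hypotheses are optimal. When $E+Q$ is invertible and $\operatorname{ran}Q$ is not closed, we determine all possible resolvent sets in the right half-plane. We also characterize the systems whose regularity survives structured perturbations. Finally, we lower the smoothness needed for classical solutions to two derivatives of the forcing and two resolvent powers for the initial value. Both numbers are sharp.

## 1. Setting and known results

Let $X,Z$ be complex Hilbert spaces. A pair $E,Q\in\mathcal L(X,Z)$ is *admissible* if
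$$H:=Q^*E=E^*Q\ge0 .$$
It is *Lagrangian* if, in addition, $E+Q$ is invertible. Throughout, $(E,Q)$ is admissible and $A$ is a dissipative operator in $Z$, not necessarily closed or densely defined. Put
$$D=\{x:Qx\in D(A)\},\qquad \|x\|_D=\|x\|+\|AQx\|,$$
and define $P(s)=sE-AQ$ and $L=Q^*AQ$ on $D$. With $\mathbb C_+=\{\operatorname{Re}s>0\}$, let
$$\Omega=\{s\in\mathbb C_+ : P(s):D\to Z\text{ has a bounded inverse}\}.$$
If $\Omega\neq\emptyset$, then $AQ$ is closed. If $1\in\Omega$, we write $M=P(1)^{-1}$ and $R=ME$.

We consider
$$\tfrac{d}{dt}Ex=AQx+f\quad\text{on }[0,\tau],\qquad Ex(0)=Ex_0. \tag{1}$$
A *classical solution* is a function $x\in C([0,\tau];D)$ with $Ex\in C^1$ that satisfies (1). A *mild solution* is a function $x\in L^1(0,\tau;X)$ whose primitive $y(t)=\int_0^tx$ belongs to $C([0,\tau];D)$ and satisfies
$$Ex(t)=Ex_0+AQy(t)+\int_0^tf\quad\text{for a.e. }t.$$

The best previous results known to me are the following.

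**Regularity.** Mehrmann and Zwart [13, Theorem 13] take $E=\operatorname{diag}(E_1,0)$ and $Q=\operatorname{diag}(Q_1,Q_2)$, with $E_1,Q_1,Q_2$ invertible. They prove that $\Omega\ne\emptyset$ if and only if $\Omega=\mathbb C_+$, and that this holds exactly when $A$ is m-dissipative and $\|x\|\le C(\|Ex\|+\|AQx\|)$. They also reduce to this case a third block on which $Q=0$ and $E$ is invertible. Mehl, Mehrmann and Wojtylak [11, §5] obtain such results for invertible $Q$ without block structure. For invertible $Q$, the real and complex resolvent indices are at most 2 and 3 [4, 5]. Singular $Q$ is understood for matrices [7, 10]. The case of $E=I$ and bounded skew-adjoint $A$ is covered by [9].

**Generation.** Mehrmann and Zwart obtain a contraction semigroup under additional injectivity conditions [13, Theorem 25 and §5]. Showalter [15, Chapter V] treats $Q=I$ on a completed energy space. Alalabi, Bociu, Jacob and Morris [1] need only a range condition in place of regularity, with $Q$ invertible and $\operatorname{ran}E$ closed. Mehrmann and Reis [12] allow non-coercive energies, but start from a given semigroup generator.

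**Solutions in $X$.** If the complex resolvent index is $p$, classical solutions exist for $x(0)\in\operatorname{ran}R^{p+2}$ and $f=0$ [4, Theorem 2.2]. They also exist for $x_0=0$ and $f\in W^{p+1,2}$ with vanishing initial derivatives (Reis; see [6, §2]). With $p=3$, this requires $\operatorname{ran}R^5$ and $W^{4,2}$. Further results under additional pseudo-resolvent estimates are in [8].

## 2. Main results

Consider four conditions.

* **(R1)** $\Omega\ne\emptyset$.
* **(R2)** $\Omega=\mathbb C_+$.
* **(R3)** $E+Q$ is invertible, $L$ is m-dissipative, and
$$\|Qx\|+\|AQx\|\le C(\|Hx\|+\|Lx\|)\qquad(x\in D). \tag{2}$$
* **(R4)** $AQ$ is closed, and for $\tau=1$, $x_0=0$ and every $f\in C_c^\infty((0,1);Z)$, problem (1) has exactly one mild solution.

**Theorem 1 (regularity).** *Condition (R3) implies (R2), (R4) and*
$$\|P(s)^{-1}\|\le C\,\frac{(1+|s|)^3}{|s|\operatorname{Re}s}\qquad(s\in\mathbb C_+). \tag{3}$$
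*Condition (R4) implies that $\Omega$ contains all large real numbers. If $\operatorname{ran}Q$ is closed, or if $A\in\mathcal L(Z)$, then (R1)–(R4) are equivalent.*

For invertible $Q$, condition (R3) reduces to the criterion of [13].

To describe the dynamics, let $\mathcal H=\overline{\operatorname{ran}H}$ and $\iota=H^{1/2}:X\to\mathcal H$. Then $\|\iota x\|^2=\langle Ex,Qx\rangle$ is the Hamiltonian. Let $\mathcal G$ be the closure in $\mathcal H\times\mathcal H$ of
$$\{(\iota x,\iota y):x\in D,\ y\in X,\ AQx=Ey\}.$$
Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto $\mathcal H_0=\overline{\operatorname{dom}\mathcal G}$, and put $G=\mathcal G\cap(\mathcal H_0\times\mathcal H_0)$.

**Theorem 2 (solvability).**

(a) *Suppose $\operatorname{ran}E\subset\operatorname{ran}P(s_0)$ for some $s_0\in\mathbb C_+$. Then $G$ is an operator and generates a contraction semigroup $T$ on $\mathcal H_0$. If $x$ is a mild solution with $f=Eh$, $h\in L^1(0,\tau;X)$, then $\iota x_0\in\mathcal H_0$ and*
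$$\iota x(t)=T(t)\iota x_0+\int_0^tT(t-r)\Pi\iota h(r)\,dr\quad\text{a.e.} \tag{4}$$
*Under (R1), mild solutions are unique.*

(b) *Assume (R3). Let $f\in W^{2,1}(0,\tau;Z)$, $x_0\in X$ and $z_0=\iota(x_0-Mf(0))$. Then (1) has a classical solution with $\iota x\in C^1$ if and only if $z_0\in D(G)$. In that case*
$$\sup_t\|x(t)\|_D\le C_\tau\big(\|x_0\|+\|Gz_0\|+\|f\|_{W^{2,1}}\big).$$
*The condition $z_0\in D(G)$ holds whenever $x_0\in D$ and $AQx_0+f(0)\in\operatorname{ran}E$.*

(c) *Assume (R3). For every $x_0\in\operatorname{ran}R^2$ there is $x\in C^1([0,\tau];D)$ with $E\dot x=AQx$ and $x(0)=x_0$.*

Part (a) adapts Showalter's construction and the theory of m-dissipative relations [2]. In the block setting, $G$ is the reduced operator of [13, §5], so the extra injectivity hypothesis made there is unnecessary. The new content is in (b) and (c), which recover the full state in $X$. Section 9 shows that they are sharp.

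**Theorem 3 (all possible resolvent sets).** *Let $\hat{\mathbb C}$ be the Riemann sphere.*

(a) *The set $\Omega$ is always open, and $\hat{\mathbb C}\setminus\Omega$ is always connected.*

*Now fix any Lagrangian pair for which $\operatorname{ran}Q$ is not closed.*

(b) *For every open $U\subset\mathbb C_+$ with $\hat{\mathbb C}\setminus U$ connected, there is a skew-adjoint $A$ with $\Omega=U$.*

(c) *For every sequence $c_n>0$, there is a skew-adjoint $A$ with $\Omega=\mathbb C_+$ and $\|P(n)^{-1}\|\ge c_n$ for all $n\ge1$.*

**Theorem 4 (robust regularity).** *Let $A$ be m-dissipative and $(E,Q)$ Lagrangian. The following are equivalent.*

(i) *There is $C>0$ such that*
$$\|u\|+\|Au\|\le C(\|E^*u\|+\|Q^*Au\|)\qquad(u\in D(A)). \tag{5}$$

(ii) *All admissible pairs in some norm neighbourhood of $(E,Q)$ satisfy (R3).*

(iii) *All admissible pairs in some norm neighbourhood of $(E,Q)$ satisfy (R2).*

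*Moreover, if $A$ is unbounded, there are Lagrangian pairs arbitrarily close to $(I_Z,0)$ with $\emptyset\ne\Omega\ne\mathbb C_+$.*

Combining these theorems, with $U$ a disc in Theorem 3(b), shows that both hypotheses in Theorem 1 are optimal.

**Corollary (dichotomy).** *For a fixed Lagrangian pair, (R1) implies (R2) for all dissipative $A$ if and only if $\operatorname{ran}Q$ is closed. The same holds with (R4) in place of (R2). For a fixed m-dissipative $A$, (R1) implies (R2) for all admissible pairs if and only if $A$ is bounded.*

## 3. Preliminaries

A dissipative operator or linear relation $B$ is *m-dissipative* if $s-B$ is onto for one, and hence every, $s\in\mathbb C_+$. Then $(s-B)^{-1}$ is a bounded operator of norm at most $1/\operatorname{Re}s$. It is holomorphic in $s$ and satisfies the resolvent identity. An m-dissipative operator is closed and densely defined, and it generates a contraction semigroup. A bounded perturbation of it that is still dissipative is m-dissipative. See [2, 3] for these facts, and compare [2] for the next lemma.

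**Lemma 5.** *For a dissipative relation $B$ we have $\ker B\perp\operatorname{ran}B$. A surjective dissipative operator has a bounded inverse and is m-dissipative.*

*Proof.* If $(x,0),(y,v)\in B$, then $\operatorname{Re}\langle v,y+cx\rangle\le0$ for all $c\in\mathbb C$. Hence $\langle v,x\rangle=0$.

If $B$ is onto, the closure of its graph is a surjective dissipative relation, and so has trivial kernel. It therefore equals the graph of $B$. Thus $B^{-1}$ is bounded, and $s-B$ is onto for small $s>0$. ∎

**Lemma 6.** *Let $s\in\mathbb C_+$ and let $P(s)$ be onto. If $x\in D$ and $Q^*P(s)x=0$, then $Qx=0$.*

*Proof.* The operator $-Q^*P(s)=L-sH$ is dissipative, with range $\operatorname{ran}Q^*$. Apply Lemma 5. ∎

**Normalization.** Suppose $\Sigma=E+Q$ is invertible. Passing to the admissible pair $(E\Sigma^{-1},Q\Sigma^{-1})$ preserves $\Omega$, (2) and (5). It also preserves m-dissipativity of $L$, because
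$$I-\Sigma^{-*}L\Sigma^{-1}=\Sigma^{-*}(\Sigma^*\Sigma-L)\Sigma^{-1}$$
and $\Sigma^*\Sigma$ is coercive. For the new pair, $E=I-Q$ and $Q^*-Q^*Q\ge0$. Hence
$$X=Z,\qquad 0\le Q\le I,\qquad E=I-Q.$$
We call such a pair *normalized*. For it, $Qe=Eu$ implies $Q(e+u)=u$ and $E(e+u)=e$. Consequently, every Lagrangian pair satisfies
$$Q^*e=E^*u\ \Longrightarrow\ e=Ex\text{ and }u=Qx\text{ for some }x\in X. \tag{6}$$

**Lemma 7.** *Let the pair be normalized and let $s_0\in\Omega$. Suppose $u_n\in D(A)$, the sequences $u_n$ and $Au_n$ are bounded, $Eu_n\to0$ and $QAu_n\to0$. Then $u_n\to0$.*

*Proof.* The form $d(a,b)=-\langle Aa,b\rangle-\langle a,Ab\rangle$ is Hermitian and nonnegative on $D(A)$. We have $d(u_n,u_n)\to0$, because
$$\langle Au_n,u_n\rangle=\langle QAu_n,u_n\rangle+\langle Au_n,Eu_n\rangle\to0 .$$
The vectors $y_n=P(s_0)^{-1}u_n$ are bounded in $D$. By Cauchy–Schwarz for $d$,
$$d(u_n,Qy_n)=\|u_n\|^2-\langle QAu_n,y_n\rangle-\langle Eu_n,s_0y_n\rangle$$
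tends to zero. The last two terms tend to zero as well. ∎

## 4. Proof of Theorem 2(a)

If $AQx=Ey$, then $\operatorname{Re}\langle\iota y,\iota x\rangle=\operatorname{Re}\langle AQx,Qx\rangle\le0$. So $\mathcal G$ is closed and dissipative, and $s_0-\mathcal G$ has closed range. This range contains the dense set $\iota X$, since $P(s_0)x=Ey$ means $AQx=E(s_0x-y)$. Thus $\mathcal G$ is m-dissipative. The same identity shows that, for $s\in\mathbb C_+$,
$$P(s)x=Ey\ \Longrightarrow\ \iota x=(s-\mathcal G)^{-1}\iota y. \tag{7}$$

Put $J=(1-\mathcal G)^{-1}$. Both $-J$ and $-J^*$ are dissipative, so Lemma 5 gives $\ker J=\ker J^*=\mathcal H_0^\perp$. Also $\ker J=\{v:(0,v)\in\mathcal G\}$. Therefore
$$\mathcal G=G\oplus(\{0\}\times\mathcal H_0^\perp),\qquad J=(1-G)^{-1}\Pi,$$
and $G$ is an m-dissipative operator in $\mathcal H_0$.

Let $x$ be a mild solution with $f=Eh$ and primitive $y$. Then $AQy(t)=E\big(x(t)-x_0-\int_0^th\big)$ almost everywhere. Hence $Y=\iota y$ takes values in $\mathcal H_0$ and satisfies
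$$Y'=GY+\Pi\iota x_0+\int_0^t\Pi\iota h\quad\text{a.e.},\qquad Y(0)=0.$$
The primitive of $T(t)\Pi\iota x_0+\int_0^tT(t-r)\Pi\iota h(r)\,dr$ solves the same problem. By dissipativity the two coincide. This proves (4) with $\Pi\iota x_0$ in place of $\iota x_0$.

Now let $t\to0$, outside a null set, in $H^{1/2}\iota x(t)=Q^*Ex(t)$. This gives $H^{1/2}\Pi\iota x_0=H^{1/2}\iota x_0$. Since $H^{1/2}$ is injective on $\mathcal H$, we obtain $\Pi\iota x_0=\iota x_0$.

Finally, let $s_0\in\Omega$, $x_0=0$ and $f=0$. By (4), $Hx=0$, so $Hy=0$ and $Ly=Hx=0$. Lemma 6 gives $Qy=0$. Then $Ex=AQy=0$, so $Ey=0$ and $P(s_0)y=0$. Hence $y=0$ and $x=0$. ∎

## 5. Consequences of (R3)

Assume (R3) throughout this section.

### Step 1: $1\in\Omega$

Suppose $x_n\to x$ and $AQx_n\to v$. Since $L$ is closed, $x\in D$ and $Lx_n\to Lx$. Applying (2) to $x_n-x$ gives $AQx=v$. So $AQ$ is closed.

If $P(1)x=0$, pairing with $Qx$ gives $Hx=0$, and then $Lx=0$. By (2), $Qx=0$. Hence $Ex=0$, and so $x=0$.

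It remains to prove surjectivity. Let $f\in Z$. For $0<\varepsilon\le1$ solve
$$(\varepsilon+H-L)x_\varepsilon=Q^*f,$$
and put $u_\varepsilon=Qx_\varepsilon$ and $v_\varepsilon=Au_\varepsilon$. Pairing with $x_\varepsilon$ gives $\varepsilon\|x_\varepsilon\|^2+\|\iota x_\varepsilon\|^2\le\|f\|\|u_\varepsilon\|$. The equation and (2) now yield
$$\|u_\varepsilon\|+\|v_\varepsilon\|\le C\big(\|f\|+\|f\|^{1/2}\|u_\varepsilon\|^{1/2}\big).$$
Thus $(u_\varepsilon,v_\varepsilon)$ is bounded and $\varepsilon x_\varepsilon\to0$. Let $(u,v)$ be a weak limit along a sequence $\varepsilon\to0$. Since $Hx_\varepsilon=E^*u_\varepsilon$, we get $E^*u=Q^*(v+f)$. By (6), there is $x\in X$ with $Qx=u$ and $Ex=v+f$.

We show that $x\in D$ and $AQx=v$, using Minty's argument. Weak and norm closures of a subspace agree, so there are $y_n\in D$ with $Qy_n\to u$ and $AQy_n\to v$. Hence, for all $y\in D$,
$$\operatorname{Re}\langle Q^*v-Ly,x-y\rangle=\operatorname{Re}\langle v-AQy,u-Qy\rangle\le0 .$$
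Choose $y$ with $y-Ly=x-Q^*v$. The left side becomes $\|x-y\|^2$, so $x=y\in D$ and $Lx=Q^*v$. Now $H(y_n-x)=E^*(Qy_n-u)\to0$ and $L(y_n-x)\to0$. By (2), $AQx=v$.

Thus $P(1)x=f$, and the closed graph theorem gives $1\in\Omega$.

### Step 2: factorization through the energy space

In general $R$ does not factor through $\iota$: for $E=I$ and $Q=0$ we have $R=I$ and $\iota=0$. The key point is that $R-R^2$ does.

**Lemma 8.** *There is $\Phi\in\mathcal L(\mathcal H,D)$ such that*
$$R-R^2=\Phi\iota,\qquad \iota R=J\iota,\qquad R\Phi=\Phi J. \tag{8}$$

*Proof.* The middle identity is (7). For $y=Rx$ we therefore have $\|\iota y\|\le\|\iota x\|$, and also $Ly=H(y-x)$. So (2) gives $\|AQy\|\le C\|\iota x\|$. Since $(I-R)y=-MAQy$ and $M\in\mathcal L(Z,D)$,
$$\|(R-R^2)x\|_D\le C\|\iota x\|.$$
This defines $\Phi$ on $\iota X$, and by continuity on $\mathcal H$. Finally, $R\Phi\iota=\Phi\iota R=\Phi J\iota$, and $\iota X$ is dense. ∎

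### Step 3: (R2) and (3)

On $D$ we have $P(s)=P(1)(I+(s-1)R)$. For $s\in\mathbb C_+$, the resolvent identity gives
$$\Theta(s):=(I+(s-1)J)^{-1}=I+(1-s)(s-\mathcal G)^{-1},\qquad\|\Theta(s)\|\le\frac{2(1+|s|)}{\operatorname{Re}s}.$$
By (8), multiplying $\Phi\Theta(s)\iota$ on either side by $I+(s-1)R$ gives $R-R^2$. Also,
$$(I+(s-1)R)\Big(I-\frac{s-1}{s}R\Big)=I+\frac{(s-1)^2}{s}(R-R^2).$$
Hence the bracket below is a two-sided inverse of $I+(s-1)R$. Both operators map $D$ into $D$. It follows that $s\in\Omega$ and
$$P(s)^{-1}=\Big[I-\frac{s-1}{s}R-\frac{(s-1)^2}{s}\,\Phi\Theta(s)\iota\Big]M .$$
This implies (3).

### Step 4: Theorem 2(b), (c) and (R4)

Put $g=Mf$, $h=g-g'\in W^{1,1}(0,\tau;X)$ and $w_0=x_0-g(0)$. Since $Eg-AQg=f$, the function $x=g+w$ solves (1) exactly when
$$(Ew)'=AQw+Eh,\qquad Ew(0)=Ew_0. \tag{9}$$
If $z_0=\iota w_0\in\mathcal H_0$, set
$$z(t)=T(t)z_0+\int_0^tT(t-r)\Pi\iota h(r)\,dr .$$
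The integral term is $C^1$ because $h\in W^{1,1}$. So $z\in C^1$ if and only if $z_0\in D(G)$. In that case [3, §VI.7],
$$z'=Gz+\Pi\iota h=T(t)\big(Gz_0+\Pi\iota h(0)\big)+\int_0^tT(t-r)\Pi\iota h'(r)\,dr. \tag{10}$$
By part (a), a solution of (9) forces $z_0\in\mathcal H_0$ and $\iota w=z$. This proves necessity in (b).

Conversely, let $z_0\in D(G)$, and define
$$k=z-z'+\iota h,\qquad p=\Phi k,\qquad q(t)=Rw_0+\int_0^t(Rh-p),\qquad w=p+q. \tag{11}$$
Then $p\in C([0,\tau];D)$ and $q\in C^1([0,\tau];D)$. By (10), $\Pi k=(1-G)z$. So $Jk=z$, and $Rp=\Phi z$ by (8). Consequently,
$$(I-R)q=\Phi z_0+\int_0^t\Phi(\iota h-k+z)=\Phi z_0+\int_0^t\Phi z'=\Phi z=Rp .$$
Thus $Rw=q$, that is, $Ew=P(1)q$. It follows that $Ew\in C^1$, that $Ew(0)=Ew_0$, and that
$$(Ew)'=Eh-P(1)p=Eh-P(1)w+Ew=Eh+AQw .$$
So $w$ solves (9). The estimate in (b) follows from (10) and (11).

If $x_0\in D$ and $AQx_0+f(0)\in\operatorname{ran}E$, then $w_0=M(P(1)x_0-f(0))\in\operatorname{ran}R$. Hence $z_0\in\operatorname{ran}J=D(G)$. This completes (b).

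For (c), let $f=0$ and $x_0=R^2y$. Then $z_0=J^2\iota y$, and $k(t)=T(t)J\iota y$ is $C^1$. So $x=w\in C^1([0,\tau];D)$. Moreover $p(0)=\Phi\iota Ry=(I-R)x_0$ and $q(0)=Rx_0$, so $x(0)=x_0$.

Condition (R4) follows from (b) with $z_0=0$, together with the uniqueness in (a). ∎

## 6. End of the proof of Theorem 1

### (R4) implies that large real numbers lie in $\Omega$

Fix $0\le\varphi\in C_c^\infty(0,\frac12)$ with integral 1, and let $\psi(t)=\int_0^t\varphi$. For $a\in Z$, let $x_a$ be the mild solution for $f=\varphi a$, and let $y_a$ be its primitive. The linear map
$$a\mapsto(x_a,y_a)\in L^1(0,1;X)\times C([0,1];D)$$
is closed, hence bounded. Multiplying $Ey_a'=AQy_a+\psi a$ by $e^{-st}$ and integrating gives, for $s>0$,
$$P(s)\int_0^1e^{-st}y_a(t)\,dt=c(s)a-e^{-s}Ey_a(1),\qquad c(s)=\int_0^1e^{-st}\psi(t)\,dt\ge\tfrac14e^{-3s/4}.$$
For large $s$, the right side is an invertible operator applied to $a$. So $P(s)$ is onto.

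If $P(s)x=0$, Lemma 6 gives $Qx=0$, and hence $Ex=0$. The constant function $x$ is then a mild solution with zero data, so $x=0$. As $P(s)$ is closed, $s\in\Omega$.

For the two remaining implications, fix $s_0\in\Omega$. Note that admissibility gives
$$\|(sE+Q)x\|^2\ge|s|^2\|Ex\|^2+\|Qx\|^2\qquad(s\in\mathbb C_+). \tag{12}$$

### (R1) implies (R3) when $\operatorname{ran}Q$ is closed

Let $N$ be the orthogonal projection onto $\ker Q\subset D$. The operator $L-s_0H=-Q^*P(s_0)$ vanishes on $\ker Q$ and has range $\operatorname{ran}Q^*=(\ker Q)^\perp$. Hence the dissipative operator $B=L-s_0H-N$ is onto. By Lemma 5, $B^{-1}$ is bounded and $B$ is m-dissipative. Therefore $L$ is m-dissipative.

The operator $AQB^{-1}$ is closed and everywhere defined, hence bounded. For $x\in D$ we have $(I-N)x=B^{-1}(L-s_0H)x$. Applying $Q$ and $AQ$ to this identity gives (2).

By (12), $\ker(E+Q)\subset\ker P(s_0)=\{0\}$. The self-adjoint operator $Q^*(E+Q)=H+Q^*Q$ vanishes on $\ker Q$ and is coercive on $(\ker Q)^\perp$. So its range is $\operatorname{ran}Q^*$, and
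$$Z=\operatorname{ran}(E+Q)+\ker Q^* .$$
If $f\in\ker Q^*$ and $x=P(s_0)^{-1}f$, then $Qx=0$ by Lemma 6. Hence $f=(E+Q)s_0x$. Thus $E+Q$ is invertible.

### (R1) implies (R3) when $A\in\mathcal L(Z)$

Here $L$ is bounded and dissipative, hence m-dissipative. Since $\|x\|\le C\|P(s_0)x\|\le C'(\|Ex\|+\|Qx\|)$, inequality (12) shows that $sE+Q$ is bounded below, uniformly on the segment from $s_0$ to $1$.

Let $z\perp\operatorname{ran}(s_0E+Q)$ and put $x=P(s_0)^{-1}(Az-z)$. Then $A(Qx+z)=s_0Ex+z$, so
$$0\ge\operatorname{Re}\langle s_0Ex+z,Qx+z\rangle=\operatorname{Re}s_0\,\|\iota x\|^2+\|z\|^2 .$$
Hence $z=0$, and $s_0E+Q$ is invertible. By the method of continuity, so is $E+Q$.

Normalize the pair. If (5) failed, there would be unit vectors $u_n$ with $Eu_n\to0$ and $QAu_n\to0$, contrary to Lemma 7. Taking $u=Qx$ in (5) gives (2). ∎

## 7. Proof of Theorem 3

### Part (a)

We may assume that there is $s_0\in\Omega$. By the Neumann series, $\Omega$ is open, $P(\cdot)^{-1}:\Omega\to\mathcal L(Z,D)$ is holomorphic, and $\|P(s)^{-1}\|\to\infty$ at every point of $\partial\Omega\cap\mathbb C_+$. The resolvent identity
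$$P(s)^{-1}-P(\lambda)^{-1}=(\lambda-s)P(s)^{-1}EP(\lambda)^{-1} \tag{13}$$
and (7) give
$$\iota P(s)^{-1}=\big[I+(s_0-s)(s-\mathcal G)^{-1}\big]\iota P(s_0)^{-1}.$$
So $\iota P(\cdot)^{-1}$ extends holomorphically to $\mathbb C_+$.

Suppose $\hat{\mathbb C}\setminus\Omega$ is disconnected. Since $\hat{\mathbb C}\setminus\mathbb C_+$ is connected, there is a nonempty compact set $K\subset\mathbb C_+\setminus\Omega$ such that $\Omega\cup K$ is open. Choose a cycle $\gamma$ in $\Omega$ with winding number 1 on $K$ and 0 outside $\Omega\cup K$. For $\phi$ holomorphic on $\mathbb C_+$, put
$$\Lambda_\phi=\frac1{2\pi i}\int_\gamma\phi(s)P(s)^{-1}\,ds\in\mathcal L(Z,D).$$
Cauchy's theorem gives $\iota\Lambda_\phi=0$ and $AQ\Lambda_\phi=E\Lambda_{s\phi}$. Hence $H\Lambda_\phi=0$ and $L\Lambda_\phi=H\Lambda_{s\phi}=0$. By Lemma 6, $Q\Lambda_\phi=0$ for every $\phi$. Then $E\Lambda_1=AQ\Lambda_{1/s}=0$. So $P(s_0)\Lambda_1=0$, and $\Lambda_1=0$.

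For $\lambda\in\Omega$ near $K$, identity (13) now yields
$$\frac1{2\pi i}\int_\gamma\frac{P(s)^{-1}}{s-\lambda}\,ds=P(\lambda)^{-1}-\Lambda_1EP(\lambda)^{-1}=P(\lambda)^{-1}.$$
The left side is bounded near $K$. This contradicts the blow-up at the points of $\partial K\subset\partial\Omega\cap\mathbb C_+$. ∎

### Parts (b) and (c)

We use the fact that the pseudospectra of large triangular Toeplitz matrices fill the range of the symbol [14], in the following form.

**Lemma 9.** *Let $V\subset\mathbb C$ be open and connected, let $0,\lambda\in V$, and let $\varepsilon>0$. There are a strictly lower triangular matrix $B$ and a unit vector $v$ such that*
$$\|(\lambda-B)v\|\le\varepsilon,\qquad\|(s-B)^{-1}\|\le1/\operatorname{dist}(s,V)\quad(s\notin\overline V).$$

*Proof.* Join $0$ to $\lambda$ by a polynomial path $[0,1]\to V$. The polynomial maps a thin open rectangle around $[0,1]$ into $V$. Composing it with a Riemann map gives a bounded holomorphic map $\phi$ from the unit disc into $V$, with $\phi(0)=0$ and $\phi(w)=\lambda$ for some $|w|<1$.

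Let $S_m$ be the $m\times m$ lower shift. For bounded holomorphic $\chi$, the matrix $\chi(S_m)$ is a compression of multiplication by $\chi$ on the Hardy space. Hence $\|\chi(S_m)\|\le\sup|\chi|$. Put $B=\phi(S_m)$. The choice $\chi=1/(s-\phi)$ gives the resolvent bound.

Next write $\phi(\zeta)-\lambda=\chi(\zeta)(\zeta-w)$, with $\chi$ bounded. The vector $\tilde v=(w^{m-1},\dots,w,1)^{\mathsf T}$ satisfies $\|\tilde v\|\ge1$ and $\|(S_m-w)\tilde v\|=|w|^m$. Take $v=\tilde v/\|\tilde v\|$ with $m$ large. ∎

**Lemma 10.** *Let $(E,Q)$ be normalized, with $\operatorname{ran}Q$ not closed. For $n\ge1$, let $V_n\subset\mathbb C$ be open and connected with $0,\lambda_n\in V_n$. Let $0<\varepsilon_n\le\frac12$ with $\varepsilon_n\to0$. Then there is a skew-adjoint $A$ such that:*

1. *there are unit vectors $v_n\in D$ with $\|P(\lambda_n)v_n\|\le3\varepsilon_n$;*
2. *every $s\in\mathbb C_+$ with $\liminf_n\operatorname{dist}(s,V_n)>0$ lies in $\Omega$.*

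*Proof.* Apply Lemma 9 to $(V_n,\lambda_n,\varepsilon_n)$ to obtain $B_n=(b^n_{jk})$, of size $m_n$, and $v_n$.

Since $\operatorname{ran}Q$ is not closed, $0$ is an accumulation point of $\sigma(Q)$. Choose positive $q_{n,j}\in\sigma(Q)$, for $1\le j\le m_n$, decreasing in the lexicographic order of $(n,j)$. Let them decrease so fast that the intervals $I_{n,j}=(q_{n,j}/2,2q_{n,j})$ are disjoint and
$$2q_{n,1}\le\frac{\varepsilon_n}{1+|\lambda_n|},\qquad\sum_{j>k}4|b^n_{jk}|\frac{q_{n,j}}{q_{n,k}}\le\varepsilon_n. \tag{14}$$
Pick a unit vector $e_{n,j}$ in the spectral subspace of $Q$ for $I_{n,j}$. Let $Z_n$ be the spectral subspace for $\bigcup_jI_{n,j}$. The restriction $Q_n=Q|_{Z_n}$ is invertible, and $\|Q_n\|\le\varepsilon_n/(1+|\lambda_n|)$.

Use the orthonormal vectors $e_{n,j}$ to regard $v_n$ as a vector in $Z_n$, and $B_n$ as an operator on $Z_n$ that vanishes on their orthogonal complement. The resolvent bound of Lemma 9 persists because $0\in V_n$. Define the bounded skew-adjoint operator
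$$A_n=B_nQ_n^{-1}-Q_n^{-1}B_n^* .$$
Then $A_nQ_n=B_n-F_n$, where
$$F_n=\sum_{j>k}\overline{b^n_{jk}}\,\langle\cdot,Q_ne_{n,j}\rangle\,Q_n^{-1}e_{n,k}.$$
By (14), $\|F_n\|\le\varepsilon_n$.

Let $Z_0$ be the orthogonal complement of $\bigoplus_{n\ge1}Z_n$. Put $A=iI_{Z_0}\oplus\bigoplus_{n\ge1}A_n$, which is skew-adjoint on its natural domain. Then $P(s)$ is the orthogonal sum, on its natural domain, of
$$P_0(s)=\big(s(I-Q)-iQ\big)|_{Z_0},\qquad P_n(s)=s-B_n-sQ_n+F_n\quad(n\ge1).$$
This gives assertion 1.

Let $s\in\mathbb C_+$. The block $P_0(s)$ is invertible because $s(1-q)-iq\neq0$ for $q\in[0,1]$. For $n\geq1$,
$$P_n(s)=\big(s(Q_n^{-1}-I)-A_n\big)Q_n$$
is invertible, because the first factor is bounded and has real part at least $\operatorname{Re}s$. If $\liminf_n\operatorname{dist}(s,V_n)>0$, then $(s-B_n)^{-1}$ is uniformly bounded for large $n$, while $\|F_n-sQ_n\|\to0$. Hence $\sup_n\|P_n(s)^{-1}\|<\infty$, which proves assertion 2. ∎

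We may assume that the pair in Theorem 3 is normalized. This changes resolvent norms by at most a fixed factor.

For (c), apply Lemma 10 with $\lambda_n=n$, $3\varepsilon_n\le1/c_n$ and
$$V_n=\mathbb C\setminus\{s:1/n\le\operatorname{Re}s\le n/2,\ |\operatorname{Im}s|\le n\}.$$

For (b), we may now assume $U\ne\mathbb C_+$. Let $(\lambda_n)$ run through a countable dense subset of $\mathbb C_+\setminus U$, taking each value infinitely often. Choose compact sets $K_n\subset U$ such that each point of $U$ has a neighbourhood contained in $K_n$ for all large $n$. The connected set $\hat{\mathbb C}\setminus U$ lies in one component of $\hat{\mathbb C}\setminus K_n$. Let $V_n$ be that component with $\infty$ removed. It is open and connected, and it contains $0$ and $\lambda_n$.

Lemma 10 with $\varepsilon_n=2^{-n}$ gives $U\subset\Omega$ and $\lambda_n\notin\Omega$ for all $n$. Since $\Omega$ is open, $\Omega=U$. ∎

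## 8. Proof of Theorem 4

**(i) ⇒ (ii).** Inequality (5) and invertibility of $E+Q$ persist under small perturbations. So it suffices to show that they imply (R3). Taking $u=Qx$ in (5) gives (2).

To see that $L$ is m-dissipative, normalize the pair and put $B_t=(1-t)Q^2+tI$ for $0\le t\le1$. Suppose $u-B_tAu=f$, and write $v=Au$. Then
$$\langle B_tv,v\rangle=\operatorname{Re}\langle u-f,v\rangle\le\|f\|\|v\|.$$
Since $Q^2\le B_t\le I$, both $\|Qv\|^2$ and $\|B_tv\|^2$ are at most $\|f\|\|v\|$. Also $\|Eu\|\le\|u\|\le\|f\|+\|B_tv\|$. Thus (5) gives $\|u\|+\|v\|\le C\|f\|$, uniformly in $t$.

The operator $I-B_1A=I-A$ is onto. By the method of continuity in $\mathcal L(D(A),Z)$, so is $I-Q^2A$. Given $y\in Z$, solve $u-Q^2Au=Qy$ and put $x=y+QAu$. Then $Qx=u$ and $x-Lx=y$.

**(ii) ⇒ (iii).** This follows from Theorem 1.

**(iii) ⇒ (i).** Normalize the pair, and suppose that $\Omega\ne\emptyset$ but (5) fails. We construct arbitrarily close pairs that violate (R2).

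There are $u_n\in D(A)$ and $v_n=Au_n$ with $\|u_n\|+\|v_n\|=1$, $Eu_n\to0$ and $Qv_n\to0$. By Lemma 7, $u_n\to0$, so $\|v_n\|\to1$. Since $D(A^*)$ is dense, $v_n\to0$ weakly.

Fix $0<\delta<1$, and put $Q_\delta=(Q-\delta)_+$ and $Y=\ker Q_\delta$. Then $\operatorname{dist}(v_n,Y)\le\|Qv_n\|/\delta\to0$.

Start with a unit vector $e_1\in Y$. Given orthonormal $e_1,\dots,e_k\in Y$, choose $a_k\in D(A)$ and $0<q_k\le2^{-k-2}$ with
$$\|a_k-e_k\|\le2^{-k},\qquad q_k\|Aa_k\|\le2^{-k}.$$
For large $n$ we have $\|u_n\|\le2^{-k}q_k$, and $v_n$ lies within $2^{-k}$ of a unit vector $e_{k+1}\in Y$ orthogonal to $e_1,\dots,e_k$. For such an $n$, put $w_k=a_k+u_n/q_k$. Then
$$\|w_k-e_k\|\le2^{1-k},\qquad\|q_kAw_k-e_{k+1}\|\le2^{1-k}. \tag{15}$$

The operator $\Delta=\sum_kq_k\langle\cdot,w_k\rangle w_k$ is compact, and $0\le\Delta\le I$. By (15) and closedness of $A$, we have $\operatorname{ran}\Delta\subset D(A)$ and
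$$A\Delta=S+F,\qquad S=\sum_k\langle\cdot,e_k\rangle e_{k+1},$$
where $F$ is compact, being a norm-convergent sum of finite-rank operators.

Put $Q'=Q_\delta+\delta\Delta$ and $E'=I-Q'$. Then $0\le Q'\le I$, so this pair is Lagrangian, and $\|Q'-Q\|\le2\delta$. For $x\in Y$,
$$(\delta E'-AQ')x=\delta\,(x-Sx-Fx-\delta\Delta x).$$
The unit vectors $x_m=m^{-1/2}\sum_{k\le m}e_k$ tend weakly to zero, and $\|x_m-Sx_m\|^2=2/m$. Hence $(\delta E'-AQ')x_m\to0$. So $(E',Q')$ violates (R2).

For the last assertion, note that $(I,0)$ has $\Omega=\mathbb C_+$ and violates (5) when $A$ is unbounded. The construction gives $Q'=\delta\Delta$. Here $AQ'$ is bounded and $E'$ is invertible. Thus $sE'-AQ'$ is invertible for large $s$, but not for $s=\delta$. ∎

## 9. Sharpness and examples

**Two resolvent powers are needed.** Take $Q=I$, $E=\operatorname{diag}(1,0)$ and $A=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This system is regular and $R\ne0$, but the homogeneous equation has only the zero solution. So $\operatorname{ran}R^2$ cannot be replaced by $\operatorname{ran}R$ in Theorem 2(c).

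**Two derivatives are needed, even in the setting of [13].** On $\bigoplus_{k\ge1}\mathbb C^2$, let $n_k=2^k$ and
$$Q=I,\qquad E=\bigoplus_k\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad A=\bigoplus_k\begin{pmatrix}0&1\\-1&-i/n_k\end{pmatrix}.$$
The operator $A$ is bounded and skew-adjoint. The blocks of $P(1)$ have determinant $1+i/n_k$, so $1\in\Omega$.

With $\varphi,\psi$ as in Section 6, let $f$ have components $f_k=(0,n_k^{-2}\varphi(t)e^{in_kt})$. Their $C^{1,\alpha}$ norms are $O(n_k^{\alpha-1})$. Hence $f$ is compactly supported and belongs to $C^{1,\alpha}$ for every $\alpha<1$. A mild solution $(\xi_k,\eta_k)_k$ with $x_0=0$ would satisfy
$$\xi_k'=\eta_k,\qquad \xi_k+i\eta_k/n_k=n_k^{-2}\varphi e^{in_kt},\qquad\xi_k(0)=0.$$
This forces $\eta_k=(\psi-i\varphi/n_k)e^{in_kt}$, which is not square summable for $t\ge\frac12$. So there is not even a mild solution on $[0,1]$.

**A regular system with no nonzero trajectory.** On $\ell^2(\mathbb N_0)$, let $S$ be the forward shift and $\Gamma_r=\big(\frac1{j+k+1+r}\big)_{j,k\ge0}$ for $r=0,1$. These Hilbert matrices are bounded, nonnegative and injective, and $\Gamma_1=\Gamma_0S$. Take $E=I$, $Q=\Gamma_0$ and the negative self-adjoint operator $A=-\Gamma_1^{-1}$.

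Then $D=\operatorname{ran}S$ and $P(s)S=I+sS$. Therefore $\Omega=\{s\in\mathbb C_+:|s|<1\}$. The primitive of a mild solution with $f=0$ has coordinates satisfying $y_0\equiv0$ and $y_k'=(x_0)_k-y_{k+1}$. Since $y(0)=0$, induction gives $y=0$. So (R3) cannot be replaced by (R1) in Theorem 2(b), (c), whichever point of $\Omega$ is used to define $M$ and $R$.

**The vibrating string of [13, Example 1].** On $L^2(0,1)^2$, let $E=\operatorname{diag}(\rho,1)$ and $Q=\operatorname{diag}(1,\kappa)$, with $0\le\rho,\kappa\in L^\infty$. Let $Au=(u_2',u_1')$ on $W^{1,2}_0\times W^{1,2}$. Inequality (5) reads
$$\|u\|_{W^{1,2}}\le C\big(\|\rho u_1\|+\|u_2\|+\|u_2'\|+\|\kappa u_1'\|\big).$$
If $\operatorname{ess\,inf}\kappa>0$, it holds by Poincaré's inequality. Otherwise it fails: take $u_2=0$, and take $u_1'$ of norm one and mean zero, supported on a set of small measure where $\kappa$ is small. So the string is robustly regular exactly when its modulus $\kappa$ is bounded away from zero, however the density $\rho$ vanishes.

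## References

1. A. Alalabi, L. Bociu, B. Jacob, K. Morris, *On solvability of irregular infinite-dimensional differential-algebraic equations*, arXiv:2611.12721.
2. W. Arendt, I. Chalendar, B. Moletsane, *Semigroups generated by multivalued operators and domain convergence for parabolic problems*, arXiv:2305.00500.
3. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
4. M. Erbay, B. Jacob, K. Morris, *On the Weierstraß form of infinite dimensional differential algebraic equations*, arXiv:2402.17560.
5. M. Erbay, B. Jacob, K. Morris, T. Reis, C. Tischendorf, *Index concepts for linear differential-algebraic equations in finite and infinite dimensions*, arXiv:2401.01771.
6. M. Erbay, B. Jacob, T. Reis, *Integrated semigroups for abstract differential-algebraic equations*, arXiv:2509.02814.
7. T. Faulwasser, B. Maschke, F. Philipp, M. Schaller, K. Worthmann, *Optimal control of port-Hamiltonian descriptor systems with minimal energy supply*, arXiv:2106.06571.
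8. H. Gernandt, T. Reis, *A pseudo-resolvent approach to abstract differential-algebraic equations*, arXiv:2312.02303.
9. M. Hladnik, M. Omladič, *Spectrum of the product of operators*, Proc. Amer. Math. Soc. 102 (1988), 300–302.
10. C. Mehl, V. Mehrmann, M. Wojtylak, *Linear algebra properties of dissipative Hamiltonian descriptor systems*, SIAM J. Matrix Anal. Appl. 39 (2018), 1489–1519.
11. C. Mehl, V. Mehrmann, M. Wojtylak, *Spectral theory of infinite dimensional dissipative Hamiltonian systems*, arXiv:2405.11634.
12. V. Mehrmann, T. Reis, *Dissipative Hamiltonian representations of linear evolution equations*, arXiv:2611.05063.
13. V. Mehrmann, H. Zwart, *Abstract dissipative Hamiltonian differential-algebraic equations are everywhere*, DAE Panel 2 (2024); arXiv:2311.03091.
14. L. Reichel, L. N. Trefethen, *Eigenvalues and pseudo-eigenvalues of Toeplitz matrices*, Linear Algebra Appl. 162–164 (1992), 153–185.
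15. R. E. Showalter, *Hilbert Space Methods in Partial Differential Equations*, Dover, 2010.
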